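\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\O{\Omega}
\def\eps{\varepsilon}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Rounding polyhedra in generic directions]{Rounding polyhedra by continuous symmetrization in generic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttazzo and Pratelli proved that a polyhedron can be deformed $\gamma$-continuously into a ball, with constant volume, decreasing first eigenvalue and increasing torsion. Their proof starts from Brock's continuous symmetrization and repairs its jumps. We give a simpler proof, based on the symmetrization of McNabb and Solynin. This is defined by an explicit formula, its monotonicity follows from the classical P\'olya--Szeg\H{o} inequality by exchanging a maximum and a minimum, and in almost every direction it has no jumps. The description of the Blaschke--Santal\'o diagram of torsion and eigenvalue then follows from the intermediate value theorem.
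\end{abstract}

\maketitle

\section{Introduction}

Steiner's method for rounding a set proceeds in discrete steps. Given a direction $\nu\in\S^{d-1}$, write the points of $\R^d$ as $x=s\nu+z=(s,z)$, with $s\in\R$ and $z\in\nu^\perp$. One step replaces a bounded open set $A$, with sections $A_z=\{s:(s,z)\in A\}$, by its \emph{Steiner symmetral}
\[
A^*_\nu=\big\{(s,z):\ 2|s|<|A_z|\big\}\,.
\]
This preserves the volume and improves the two quantities studied here.

$\bullet\ $ The \emph{first Dirichlet eigenvalue}, which does not increase:
\[
\lambda(A)=\min_{u\in H^1_0(A)\setminus\{0\}}\frac{\int|\nabla u|^2\,dx}{\int u^2\,dx}\,.
\]

$\bullet\ $ The \emph{torsional rigidity}, which does not decrease:
\[
T(A)=\max_{u\in H^1_0(A)\setminus\{0\}}\frac{\big(\int u\,dx\big)^2}{\int|\nabla u|^2\,dx}\,.
\]
They scale as $\lambda(aA)=a^{-2}\lambda(A)$ and $T(aA)=a^{d+2}T(A)$. Both facts about $A^*_\nu$ come from the \emph{P\'olya--Szeg\H{o} inequality} (see~\cite{PS,BS}): if $v\ge0$ is Lipschitz with compact support, and $v^*\geq 0$ is defined by $\{v^*>c\}=\{v>c\}^*_\nu$ for all $c>0$, then
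\begin{equation}\label{ps}
\int|\nabla v^*|^2\,dx\le\int|\nabla v|^2\,dx\,.
\end{equation}

P\'olya and Szeg\H{o} asked in~\cite[Note~B]{PS} whether a step can be carried out continuously. For nonconvex sets there are two constructions. One is due to Solynin~\cite{S90,S11} and extends an idea of McNabb~\cite{McN}; the other is due to Brock~\cite{B95,B00}. Along either of them $\lambda$ and $T$ are monotone, but they may jump when two parts of the set collide along a wall, which then vanishes at once.

Buttazzo and Pratelli~\cite{BP} obtained a path without jumps for polyhedra. They use the monotonicity and the left $\gamma$-continuity of Brock's symmetrization (see also~\cite{BH}), identify the right limits, and stop the evolution at each singular time in order to dissolve the wall gradually. Buttazzo~\cite{Bu} later performed the last operation by means of a Peano curve. The purpose of this paper is to prove the two theorems of~\cite{BP} without Brock's theory and without any repair.

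Throughout, $d\ge2$ (for $d=1$ see Remark~\ref{dimone}), monotonicity is meant in the weak sense, $B_\rho$ is the open ball of radius $\rho$ about the origin, and $B=B_1$. A \emph{polyhedron} is a nonempty bounded open set whose boundary is contained in finitely many hyperplanes; it may be disconnected and may have cracks. To a nonempty open set $A$ of finite measure we associate the numbers
\[
x_A=\frac{|B|^{2/d}\lambda(B)}{|A|^{2/d}\lambda(A)}\,,\qquad\qquad y_A=\frac{|B|^{(d+2)/d}\,T(A)}{|A|^{(d+2)/d}\,T(B)}\,,
\]
which lie in $(0,1]$ by the Faber--Krahn and Saint-Venant inequalities. The set $E$ of all pairs $(x_A,y_A)$ is the \emph{Blaschke--Santal\'o diagram}.

\begin{theo}\label{main}
Let $\O\subset\R^d$ be a polyhedron. There is a $\gamma$-continuous path of open sets $\O_t$, $t\in[0,1]$, all of measure $|\O|$, such that $\O_0=\O$, $\O_1$ is a ball, $\lambda(\O_t)$ is continuous and decreasing, and $T(\O_t)$ is continuous and increasing.
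\end{theo}

\begin{theo}\label{diagram}
Put $p=(d+2)/2$. There is an increasing function $h:[0,1]\to[0,1]$ such that, as subsets of $[0,1]^2$,
\begin{equation}\label{incl}
\big\{x^p<y<h(x)\big\}\subseteq E\subseteq\big\{x^p\le y\le h(x)\big\}\,.
\end{equation}
Moreover $h(0)=0$ and, for $0<x\le1$, calling $k$ the integer part of $x^{-d/2}$,
\begin{equation}\label{bounds}
x^p\Big(k+\big(x^{-d/2}-k\big)^{(d+2)/d}\Big)\le h(x)\le\frac{xd(d+2)^2}{2xd+(d+2)\lambda(B)}\,.
\end{equation}
\end{theo}

We work with Solynin's symmetrization and make two observations, which to our knowledge are new. First, its monotonicity, which Solynin studies through polarization, follows directly from~\eqref{ps} applied to one auxiliary function. Second, for a polyhedron it creates no walls unless $\nu$ is a zero of one of finitely many nonzero polynomials. Since almost every direction is then available, the ball can still be reached. Apart from~\eqref{ps}, the proof of Theorem~\ref{main} uses only the textbook facts listed in Section~\ref{sgamma}.

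The paper is organized as follows. Section~\ref{sgamma} contains a criterion for $\gamma$-convergence. In Section~\ref{ssym} we define the symmetrization and prove that it is monotone. Theorem~\ref{main} is proved in Section~\ref{spoly} and Theorem~\ref{diagram} in Section~\ref{sdiag}.

\section{The $\gamma$-convergence}\label{sgamma}

Let $u_A\in H^1_0(A)$ be the solution of $-\Delta u=1$ in $A$, extended by zero. Open subsets $A_n$ of a fixed ball $D$ are said to \emph{$\gamma$-converge} to $A$ if $u_{A_n}\to u_A$ in $L^2$. This is equivalent to the convergence of the solutions for every right-hand side, and it implies $\lambda(A_n)\to\lambda(A)$ and $T(A_n)\to T(A)$; see~\cite{BB}.

We need three standard facts about capacity, see~\cite{AH}. As usual, ``quasi every'' means outside a set of zero capacity, and Sobolev functions are identified with their quasi-continuous representatives.
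\begin{enumerate}[label=(\arabic*)]
\item Quasi every point is a Lebesgue point of a given $u\in H^1(\R^d)$.
\item Such a function belongs to $H^1_0(A)$ if and only if it vanishes quasi everywhere outside $A$.
\item Affine subspaces of dimension $d-2$ have zero capacity.
\end{enumerate}

\begin{lemm}\label{crit}
Let $A_n$ and $A$ be open subsets of $D$ of equal measure, and let every compact subset of $A$ be contained in $A_n$ for large $n$. Suppose that quasi every $x\notin A$ satisfies one of the following conditions:
\begin{enumerate}[label=\rm(\roman*)]
\item the complement of $A$ has positive density at $x$;
\item there is a neighbourhood of $x$ in which $A_n$ and $A$ coincide for all large $n$.
\end{enumerate}
Then $A_n$ $\gamma$-converges to $A$.
\end{lemm}

\begin{proof}
The functions $u_{A_n}$ are bounded in $H^1_0(D)$, so it is enough to show that any weak limit $u$ of a subsequence equals $u_A$. The assumption on compact sets gives $-\Delta u=1$ in $A$. It also gives $|A_n\setminus A|=|A\setminus A_n|\to0$, so that $u=0$ almost everywhere outside $A$. Hence $u$ vanishes at each Lebesgue point satisfying (i). The points satisfying (ii) are covered by countably many closed balls $Q$ in which $A_n=A$ for large $n$. For such a ball, the functions $u_{A_n}$ eventually belong to the closed subspace $H^1_0\big(\R^d\setminus(Q\setminus A)\big)$, and then so does $u$. Altogether $u=0$ quasi everywhere outside $A$. Thus $u\in H^1_0(A)$ and $u=u_A$.
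\end{proof}

\section{Solynin's continuous symmetrization}\label{ssym}

Fix a direction $\nu$ and a bounded open set $A$, and define
\[
m_A(s,z)=\big|A_z\cap(-\infty,s)\big|\,,\qquad\qquad \tau_A(s,z)=s-\tfrac12\,m_A(s,z)\,.
\]
As a function of $s$, $\tau_A$ has slope between $1/2$ and $1$. So for each $t\in\R$ and each $z$ there is exactly one $f=f(t,z)$ with $\tau_A(f,z)=t$; moreover $f\ge t$, and $f$ increases with $t$. Following~\cite[Section~4]{S11}, let $A^t$ be the set with sections
\begin{equation}\label{def}
(A^t)_z=(2t-f,f)\cup\big(A_z\cap[f,\infty)\big)\,.
\end{equation}
Since $2(f-t)=m_A(f,z)$, this means that the part of $A_z$ to the left of $f$ is collected into one interval of the same length, centred at $t$. In particular $|A^t|=|A|$, and $A^t$ coincides with $A$ in the region $\{\tau_A\ge t\}$. If $f=t$, then $m_A(t,z)=0$, so $t$ is not in the open set $A_z$. Therefore~\eqref{def} can also be written as
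\begin{equation}\label{def2}
\begin{gathered}
A^t=W^t(A)\cup\big(A\cap\{s>t\}\big)\,,\\
W^t(A)=\big\{(s,z):\ m_A(t+|s-t|,z)>2|s-t|\big\}\,,
\end{gathered}
\end{equation}
the sections of $W^t(A)$ being the intervals $(2t-f,f)$. We record four elementary properties.

\begin{enumerate}[label=(\alph*)]
\item The set $\{(t,x):x\in A^t\}$ is open, by~\eqref{def2} and because $m_A$ is lower semicontinuous (Fatou's lemma). So $A^t$ is open, and each of its compact subsets lies in $A^{t'}$ for $t'$ close to $t$.
\item If $A\subset A'$, then $A^t\subset(A')^t$, again by~\eqref{def2}.
\item If $t'\le t$, then $(A^{t'})^t=A^t$. Indeed, on the half-line $[f(t',z),\infty)$, which contains $f(t,z)$, the sets $A^{t'}$ and $A$ have the same section and the same function $m$.
\item If $A\subset B_M$, then $A^{-M}=A$ and $A^M=A^*_\nu+M\nu$. For a centred ball, $(B_\rho)^t=B_\rho+t^+\nu$, where $t^+=\max\{t,0\}$. Both claims are read off from~\eqref{def}.
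\end{enumerate}
We shall also use twice that, for a nonempty bounded open set $I\subset\R$ and $\delta\ge0$,
\begin{equation}\label{nbd}
\big|I+[-\delta,\delta]\big|\ge|I|+2\delta\,.
\end{equation}

The conclusion of the next lemma is known from~\cite{S90,S11}. In the proof below, the exchange of a maximum and a minimum is borrowed from the usual proof that polarization preserves the Dirichlet integral, see~\cite{BS}.

\begin{lemm}\label{mono}
The function $t\mapsto\lambda(A^t)$ is decreasing and $t\mapsto T(A^t)$ is increasing.
\end{lemm}

\begin{proof}
By (c) it suffices to compare $A^t$ with $A$, and after a translation we may take $t=0$; write $W=W^0$. Let $u\ge0$ be $L$-Lipschitz with compact support in $A$. Such functions suffice to compute $\lambda(A)$ and $T(A)$, so we only need a function $\bar u\in H^1_0(A^0)$, equimeasurable with $u$, whose Dirichlet integral is not larger.

Put $U_c=\{u>c\}$. By monotone convergence $W(U_c)=\bigcup_{c'>c}W(U_{c'})$, so there is a function $w\ge0$ with
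\[
\{w>c\}=W(U_c)\qquad\text{for all }c\ge0\,.
\]
We have $w\ge u$ on $\{s=0\}$, since $u(0,z)>c$ implies $m_{U_c}(0,z)>0$. Furthermore $w$ is $2L$-Lipschitz. Indeed, let $(s,z)$ and $(s',z')$ be at distance $\delta$, and let $w(s,z)>c>2L\delta$. The set $I=\{\sigma<|s|:u(\sigma,z)>c\}$ has length greater than $2|s|$. By~\eqref{nbd}, the set $I+[-\delta,\delta]\subset(-\infty,|s|+\delta)$ has length greater than $2(|s|+\delta)$, and on it $u(\cdot,z')>c-2L\delta$. Hence $W(U_{c-2L\delta})$ contains $(|s|+\delta,z')$, and therefore also $(s',z')$; that is, $w(s',z')>c-2L\delta$.

Consequently the two functions
\[
\bar u=\begin{cases}w&\text{if }s\le0\,,\\ \max\{u,w\}&\text{if }s>0\,,\end{cases}
\qquad\qquad
v=\begin{cases}u&\text{if }s\le0\,,\\ \min\{u,w\}&\text{if }s>0\end{cases}
\]
are Lipschitz with compact support, and almost everywhere
\begin{equation}\label{swap}
|\nabla\bar u|^2+|\nabla v|^2=|\nabla u|^2+|\nabla w|^2\,.
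\end{equation}
By~\eqref{def2}, $\{\bar u>c\}=(U_c)^0$ for all $c\geq 0$. So $\bar u$ is equimeasurable with $u$, and by (b) it vanishes outside $A^0$, whence $\bar u\in H^1_0(A^0)$.

The key point is that $w=v^*$. Indeed, if $(-f,f)$ is the section of $\{w>c\}$ over $z$, then the section of $\{v>c\}$ is $(U_c)_z\cap(-\infty,f)$, whose length is $m_{U_c}(f,z)=2f$. Thus $\int|\nabla w|^2\le\int|\nabla v|^2$ by~\eqref{ps}, and~\eqref{swap} gives $\int|\nabla\bar u|^2\le\int|\nabla u|^2$.
\end{proof}

\section{The case of polyhedra}\label{spoly}

The set $\O^t$ differs from $\O$ only behind the front $\{\tau_\O=t\}$. A jump can occur only if this front meets $\partial\O$ in a set of positive capacity, and we show that for almost every direction it never does.

\begin{lemm}\label{generic}
Let $\O$ be a polyhedron. For almost every $\nu\in\S^{d-1}$, all the sets $\O^t$ are polyhedra and the map $t\mapsto\O^t$ is $\gamma$-continuous.
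\end{lemm}

\begin{proof}
Let $\partial\O\subset H_1\cup\dots\cup H_N$, where $H_i$ is a hyperplane with normal $n_i$. We consider only directions with $n_i\cdot\nu\ne0$ for all $i$, and we write $\tau=\tau_\O$.

\smallskip
\emph{Step 1: the choice of $\nu$.} Define $\ell_i(x)$ by $x-\ell_i(x)\nu\in H_i$; this is an affine function with gradient $n_i/(n_i\cdot\nu)$. The number $m_\O(x)$ is the length of $\{\sigma>0:x-\sigma\nu\in\O\}$, which is a finite union of disjoint intervals with endpoints among $0,\ell_1(x),\dots,\ell_N(x)$. Hence at each point $\tau$ agrees with one of the finitely many affine functions
\[
\tau_\alpha(x)=x\cdot\nu-\frac12\sum_i\alpha_i\,\ell_i(x)\,,\qquad\alpha\in\{-1,0,1\}^N\,.
\]
Also, $\tau$ is continuous by dominated convergence, because each line parallel to $\nu$ meets $\partial\O$ in finitely many points.

Fix $\alpha$, $j$ and a vector $e\ne0$ parallel to $H_j$. If $\tau_\alpha$ is constant on $H_j$, then $e\cdot\nabla\tau_\alpha=0$. Clearing denominators, we see that the unit vector $\nu$ is a zero of the homogeneous polynomial
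\[
2(e\cdot\xi)\prod_i(n_i\cdot\xi)-|\xi|^2\sum_i\alpha_i(e\cdot n_i)\prod_{k\ne i}(n_k\cdot\xi)\,.
\]
This polynomial is not identically zero, because $|\xi|^2$ is irreducible over $\R$ and so does not divide a product of nonzero real linear forms. Therefore, for almost every $\nu$, no $\tau_\alpha$ is constant on any $H_j$. Fix such a $\nu$. Then, for \emph{every} $t$, the front $\{\tau=t\}$ lies in finitely many hyperplanes, and
\begin{equation}\label{nowall}
\partial\O\cap\{\tau=t\}\subset\bigcup_{j,\alpha}\big(H_j\cap\{\tau_\alpha=t\}\big)\quad\text{has zero capacity.}
\end{equation}
By~\eqref{def2}, $\partial\O^t$ is contained in the union of $\partial\O$, the hyperplane $\{s=t\}$, the front, and the mirror image of the front in that hyperplane. So $\O^t$ is a polyhedron.

\smallskip
\emph{Step 2: the continuity.} Let $t_n\to t$. We apply Lemma~\ref{crit} to $\O^{t_n}$ and $\O^t$; the assumption on compact sets is (a). The exterior of the polyhedron $\O^t$ is, up to a nowhere dense set, a finite union of open convex sets. Hence (i) holds at every point of the closure of the exterior. Now let $x=(s,z)\notin\O^t$. By~\eqref{def}, either $s\le2t-f$ or $\tau(x)\ge t$.
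\begin{itemize}
\item If $s\le2t-f$, then $x$ is in the closure of the open set $\{(s,z):\tau(2t-s,z)>t\}$, which is disjoint from $\O^t$. So (i) holds.
\item If $\tau(x)>t$, then near $x$ both $\O^t$ and $\O^{t_n}$, for large $n$, coincide with $\O$. So (ii) holds.
\item If $\tau(x)=t$ and $x\notin\partial\O$, then $x\notin\overline\O$. Hence $x$ is in the closure of the open set $\{\tau>t\}\setminus\overline\O$, which is disjoint from $\O^t$. So (i) holds.
\end{itemize}
The remaining points form a set of zero capacity by~\eqref{nowall}.
\end{proof}

We call these directions \emph{generic} for $\O$. For a generic $\nu$, the set $\O^*_\nu$ is again a polyhedron by (d). It remains to see that generic directions are enough to approach the ball. We use the classical greedy choice of directions, with an averaging argument modelled on the one of Burchard and Fortier~\cite{BF} for random polarizations.

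\begin{lemm}\label{ball}
Let $\O$ be a polyhedron and let $|B_\rho|<|\O|$. Finitely many Steiner symmetrizations, each in a direction which is generic for the current set, turn $\O$ into a polyhedron containing $B_\rho$.
\end{lemm}

\begin{proof}
Choose $\delta>0$ and an open set $K$ with $|K|=|B_\rho|$ and $K+B_\delta\subset\O$. We apply the same symmetrizations to $K$ and to $\O$. By~\eqref{nbd}, applied to the sections of $K$, the inclusion $K+B_\delta\subset\O$ persists, and all the sets stay in a fixed ball $B_M\supset B_\rho$. It is enough to make $\eps=|B_\rho\setminus K|$ arbitrarily small, since for small $\eps$ every ball of radius $\delta$ centred in $B_\rho$ meets $K$.

The sets $U=K\setminus B_\rho$ and $V=B_\rho\setminus K$ both have measure $\eps$. The section of $B_\rho\setminus K^*_\nu$ over $z$ has length $(|V_z|-|U_z|)^+$, so symmetrizing in the direction $\nu$ lowers $\eps$ by
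\[
g(\nu)=\int_{\nu^\perp}\min\{|U_z|,|V_z|\}\,dz\ge\frac1{2M}\int_{\nu^\perp}|U_z|\,|V_z|\,dz=\frac1{2M}\int_U\int_\R\mathbf 1_V(x+\sigma\nu)\,d\sigma\,dx\,.
\]
In polar coordinates we obtain
\[
\int_{\S^{d-1}}g(\nu)\,d\nu\ge\frac1M\int_U\int_V\frac{dx'\,dx}{|x-x'|^{d-1}}\ge\frac{2\eps^2}{(2M)^d}\,.
\]
Thus $g(\nu)\ge c\,\eps^2$, with $c=c(d,M)>0$, on a set of directions of positive measure, and one of these is generic. Iterating this choice gives $\eps_{n+1}\le\eps_n-c\,\eps_n^2$, so $\eps_n\to0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Let $P\subset B_M$ be a polyhedron and let $\nu$ be generic for $P$. By (d), the path
\begin{equation}\label{path}
t\mapsto P^t-t^+\nu\,,\qquad -M\le t\le M\,,
\end{equation}
joins $P$ to $P^*_\nu$ with constant measure. It is $\gamma$-continuous by Lemma~\ref{generic} and the continuity of translations in $L^2$, and along it $\lambda$ decreases and $T$ increases by Lemma~\ref{mono}. By (b) and (d), its sets stay in $B_M$ and contain every centred ball contained in $P$.

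Now let $\O\subset B_M$, $|B_R|=|\O|$, and let $\rho_k<R$ increase to $R$. Lemma~\ref{ball} gives polyhedra $P_0=\O,P_1,P_2,\dots$ such that $P_k\supset B_{\rho_k}$ and $P_{k-1}$ is joined to $P_k$ by finitely many paths~\eqref{path}. Run through these paths in the time interval $[1-\frac1k,1-\frac1{k+1}]$. This defines $\O_t$ for $t<1$, and we set $\O_1=B_R$. Since $\O_t\supset B_{\rho_k}$ for $t\ge1-\frac1{k+1}$, Lemma~\ref{crit} shows that the path is $\gamma$-continuous at $t=1$ as well. Hence $\lambda(\O_t)$ and $T(\O_t)$ are continuous, and therefore monotone, on all of $[0,1]$.
\end{proof}

\begin{rema}
Lemma~\ref{generic} fails for Brock's symmetrization. Take two long congruent rectangles facing each other. For an open set of directions, all the lines crossing both pairs of long sides cut two intervals with the same lengths and the same gap. These intervals all collide at the same instant, and a wall is formed.
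\end{rema}

\begin{rema}\label{dimone}
For $d=1$, merging two intervals produces a jump, as noted in~\cite{Bu}. Theorem~\ref{main} nevertheless holds, because intervals can be made to disappear instead. Let the components of $\O$ have lengths $l_1\ge l_2\ge\dots\ge l_N$. Keeping their order and their gaps, give them the lengths $l_i(t)=(1-t)l_i$ for $i\ge2$ and $l_1(t)=l_1+t\sum_{i\ge2}l_i$. The torsion function depends continuously on the endpoints, $\lambda=\pi^2/l_1(t)^2$ decreases, and $T=\frac1{12}\sum_i l_i(t)^3$ has derivative $\frac14\sum_{i\ge2}l_i\big(l_1(t)^2-l_i(t)^2\big)\ge0$. In Theorem~\ref{diagram}, instead, the assumption $d\ge2$ is needed: for $d=1$ the right-hand side of~\eqref{bounds} at $x=1$ is smaller than $1$.
\end{rema}

\section{Application to the Blaschke--Santal\'o diagram}\label{sdiag}

As in~\cite{BP}, the outer bounds on $E$ are two known inequalities, valid for open sets of finite measure. The first is the Kohler-Jobin inequality $\lambda(A)^pT(A)\ge\lambda(B)^pT(B)$, see~\cite{KJ,Br}. The second, due to van den Berg, Ferone, Nitsch and Trombetti~\cite{BFNT}, is
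\[
\frac{\lambda(A)T(A)}{|A|}\le1-\frac{2d\,|B|^{2/d}}{d+2}\,\frac{T(A)}{|A|^{(d+2)/d}}\,.
\]
Since $T(B)=|B|/(d(d+2))$, together they read
\begin{equation}\label{known}
x_A^p\le y_A\le\frac{x_A\,d(d+2)^2}{2x_Ad+(d+2)\lambda(B)}\,.
\end{equation}
To fill the region we shrink a set and restore its measure with many small components. This device comes from~\cite[Section~5]{BP}; here we arrange it so that the first coordinate stays fixed.

\begin{proof}[Proof (of Theorem~\ref{diagram})]
Set $h(0)=0$ and $h(x)=\sup\{y_A:x_A\le x\}$ for $0<x\le1$. The union of $k$ unit balls and a ball of measure $(x^{-d/2}-k)|B|$, all disjoint, has $x_A=x$, and its $y_A$ is the left-hand side of~\eqref{bounds}; this example is from~\cite{BBP}. So $h$ is well defined and increasing, and it satisfies the lower bound in~\eqref{bounds}. The upper bound and the second inclusion in~\eqref{incl} follow from~\eqref{known}, whose right-hand side increases with $x_A$.

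Now let $x^p<y<h(x)$, so that $0<x<1$. There is a set $A$ with $x_A\le x$ and $y_A>y$. Exhaust $A$ by an increasing sequence of polyhedra. Their measures, eigenvalues and torsions converge to those of $A$, so one of them, say $\O$, satisfies
\begin{equation}\label{start}
y_\O\,\min\{1,x/x_\O\}^p>y\,.
\end{equation}
Rescale it so that $|\O|=|B|$, and let $(x_t,y_t)$ be the point of $E$ given by the set $\O_t$ of Theorem~\ref{main}. Both coordinates are continuous and increasing, and $(x_1,y_1)=(1,1)$. Let $t_0$ be the first time at which $x_t\ge x$, and fix an integer $n$ with $n^{-2/d}<\min\{x,y-x^p\}$.

For $t\in[t_0,1]$ put $a_t=(x/x_t)^{1/2}\le1$, and let $G_t$ be the disjoint union of $a_t\O_t$ and of $n$ equal balls of total measure $(1-a_t^d)|B|$. Then $|G_t|=|B|$ and $\lambda(a_t\O_t)=\lambda(B)/x$. The small balls have radius at most $n^{-1/d}<\sqrt x$, so they do not affect the first eigenvalue. Therefore
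\[
x_{G_t}=x\,,\qquad\qquad y_{G_t}=y_t\,(x/x_t)^p+n^{-2/d}\big(1-a_t^d\big)^{(d+2)/d}\,.
\]
The last expression is continuous in $t$. At $t=1$ it is less than $y$, by the choice of $n$. At $t=t_0$ it is greater than $y$ by~\eqref{start}, because either $t_0=0$, or else $x_{t_0}=x$ and $y_{t_0}\ge y_\O$. So it equals $y$ for some $t$, and $(x,y)\in E$.
\end{proof}

\begin{rema}
Lemmas~\ref{crit} and~\ref{mono} hold for arbitrary bounded open sets, and the polyhedral structure is needed only for Lemma~\ref{generic}. Whether Theorem~\ref{main} holds for every bounded open set is a question raised in~\cite{Bu}, which we do not settle here.
\end{rema}

\end{document}
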